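\documentclass{amsart}
\usepackage{amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\cV}{\mathcal V}
\newcommand{\Abar}{\overline{A_{00}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A large operator algebra in $c_0$]{A large operator algebra in $c_0$:
A short construction from Volterra matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Blecher and Read: a semisimple operator
algebra with a contractive approximate identity can be generated by one operator
whose spectrum is a null sequence and zero, without being the closed span of
the spectral idempotents of that operator, and without being weakly compact.
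The generator is an explicit direct sum of triangular matrices, and any null
sequence of distinct nonzero complex numbers may be prescribed as its nonzero
spectrum.
\end{abstract}

\maketitle

\section{Introduction}

Recovering an operator from its spectral idempotents is one of the oldest
problems of spectral theory, and the algebras generated by such idempotents
have been much studied (see e.g.\ \cite{Az,LN}). Let $g$ be a bounded operator
on a complex Hilbert space whose spectrum $\Sp(g)$ consists of $0$ and a null
sequence of distinct nonzero numbers $\lambda_j$. The analytic functional
calculus attaches an idempotent $e_j$ to each $\lambda_j$. We write $A$ for the
operator algebra generated by $g$, that is, the norm closure of the polynomials
in $g$ without constant term, and $A_{00}$ for the linear span of the $e_j$. If
$A$ is semisimple then $e_jA=\bC e_j$, and the $e_j$ are called the
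{\em minimal spectral idempotents} of $g$. In finite dimensions semisimplicity
forces the spectral idempotents to span the algebra. One might hope that in
general $A=\Abar$, at least when $A$ also has a contractive approximate
identity (a {\em cai}).

The same question arises in Banach algebra theory. The Gelfand transform
identifies a semisimple $A$ as above with a natural Banach sequence algebra in
the sense of \cite[Section 4.1]{Dales}, lying between $c_{00}$ and $c_0$, and
it carries $A_{00}$ onto $c_{00}$. Thus $A=\Abar$ says that $A$ is
{\em Tauberian}. Dales asked whether a natural Banach sequence algebra with a
bounded approximate identity can fail to be Tauberian (see \cite[Section 1]{BR}).

Blecher and Read settled both questions with a single example
\cite[Theorem 1.1]{BR}, in which $\lambda_j=2^{-j}$. We prove their theorem in
the following form, where the sequence is arbitrary.

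\begin{theorem}\label{main}
Let $(\lambda_j)$ be a null sequence of distinct nonzero complex numbers. There
is a Hilbert space operator $g$, generating a commutative separable operator
algebra $A$, such that:
\begin{itemize}
\item[(a)] $A$ is semisimple and has a cai.
\item[(b)] $\Sp(g)=\{0\}\cup\{\lambda_j:j\in\bN\}$.
\item[(c)] The closed span $\Abar$ of the minimal spectral idempotents of $g$
is a proper subalgebra of $A$, and it also has a cai.
\item[(d)] Multiplication by $g$ on $A$ is not weakly compact, and $A$ is not
an ideal in $A^{**}$ with the Arens product.
\end{itemize}
One can arrange that the strong operator closure of $\Abar$ contains $A$, and
one can also arrange that it does not.
\end{theorem}

The only earlier proof that we know is the original one. It renorms a
subalgebra of $c_0$, by means of Euclidean seminorms on finite dimensional
blocks, so that a list of elements chosen in advance becomes contractive. The
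difficulty is to show that the blocks of the generator do not tend to zero in
norm. This takes the last six sections of \cite{BR}, and many growth conditions
on an auxiliary sequence.

We keep the block structure of \cite{BR}, but start from matrices whose norms
are visibly bounded below. They are discretizations of the Volterra operator,
with the $\lambda_j$ placed on the diagonal. The Volterra operator is
quasinilpotent and has positive real part, and the discrete versions of these
two classical facts yield the spectrum and the cai respectively. The distinct
diagonal entries make the algebra semisimple. No growth conditions are needed.

Some of the ingredients come from earlier work. That an operator $x$ with
positive real part generates an algebra with a cai, and the use of
$x(1+x)^{-1}$ in this connection, may be found in \cite[Lemma 2.1]{BRI} and
\cite[Section 3]{BRII}. The algebra of the Volterra operator, which is radical,
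is among the examples in \cite{ABR}. Averages of powers of the shift on $\bC^n$,
which resemble our matrices, are used in \cite[Section 2]{BRIII} to build a
noncommutative, nonseparable relative of the example. Operators of the form
`compact diagonal plus quasinilpotent' are familiar from West's decomposition
\cite{West}. Finally, the short arguments for Lemma \ref{soc} and Corollary
\ref{wc} follow \cite[Section 6]{BR}. We include all the proofs, and quote only
textbook results.

Section \ref{gen} gives conditions on a block diagonal operator which ensure
semisimplicity and a cai. In Section \ref{volt} we write down the operator and
check these conditions. In Section \ref{add} we finish the proof of Theorem
\ref{main}, and then identify $A/\Abar$ and recover the application in
\cite{BR} to a question of Feinstein.

\section{The general construction}\label{gen}

Fix $(\lambda_j)$ as in Theorem \ref{main}, and let
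$\Sigma=\{0\}\cup\{\lambda_j:j\in\bN\}$. Divide $\bN$ into consecutive
intervals $J_1=\{1\}$, $J_2=\{2,3\},\ldots$, with $|J_n|=n$. This splits
$H=\ell^2$ as $\bigoplus_n H_n$, where $H_n=\ell^2(J_n)\cong\bC^n$. Let
$\Delta_n$ be the orthogonal projection onto $H_n$, and let
$P_N=\Delta_1+\cdots+\Delta_N$. The blocks of a block diagonal operator $a$ are
written $a_n$, so that $\|a\|=\sup_n\|a_n\|$. As usual
$\re x=\frac12(x+x^*)$.

In this section $g=\bigoplus_n g_n$ is any bounded block diagonal operator such
that the eigenvalues of $g_n$ are the $n$ distinct numbers $\lambda_j$,
$j\in J_n$. Let $A$ be the operator algebra generated by $g$, and let
$A^1=A+\bC I$. All elements of $A^1$ are block diagonal. Our aim is to choose
$g$ so that
\begin{enumerate}
\item $\Sp(g)=\Sigma$,
\item $A$ is semisimple,
\item $A$ has a cai, and
\item $g\notin\Abar$.
\end{enumerate}

\begin{lemma}\label{spec}
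Suppose that $z-g$ is invertible in $B(H)$ for all $z\notin\Sigma$. Then the
spectrum of $g$ is $\Sigma$, both in $B(H)$ and in $A^1$. The spectral
idempotents $e_j$ lie in $A$, the algebra $A$ is semisimple, and
$\Delta_n\in A_{00}$ for every $n$. Moreover
\begin{equation}\label{ideal}
\Abar=\{a\in A:\|a_n\|\to0\}.
\end{equation}
\end{lemma}

\begin{proof}
Each $\lambda_j$ is an eigenvalue of $g$, so the spectrum in $B(H)$ is
$\Sigma$. Passing to a closed unital subalgebra can enlarge a spectrum only by
adding bounded components of its complement \cite[Theorem 10.18]{Rudin}. As
$\bC\setminus\Sigma$ is connected, the spectrum in $A^1$ is $\Sigma$ too. Hence
$A^1$ contains
$$e_j=\frac1{2\pi i}\int_{\Gamma_j}(z-g)^{-1}\,dz,$$
where $\Gamma_j$ is a small circle about $\lambda_j$. Compute this integral one
block at a time. If $j\notin J_n$ the $n$th block is zero. If $j\in J_n$ it is
the rank one eigenprojection of the diagonalizable matrix $g_n$ at $\lambda_j$.
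Therefore
$$ge_j=\lambda_je_j,\qquad \sum_{j\in J_n}e_j=\Delta_n .$$
In particular $e_j=\lambda_j^{-1}ge_j\in A$, and $\Delta_n\in A_{00}$.

Since $g$ generates $A$, for each $a\in A$ there is a scalar $\chi_j(a)$ with
$ae_j=\chi_j(a)e_j$. Clearly $\chi_j$ is a character of $A$, and
\begin{equation}\label{block}
a\Delta_n=\sum_{j\in J_n}\chi_j(a)\,e_j,\qquad a\in A.
\end{equation}
So the $\chi_j$ separate the points of $A$, and $A$ is semisimple.

An element of $A_{00}$ has only finitely many nonzero blocks, which gives one
inclusion in \eqref{ideal}. Conversely, if $a\in A$ and $\|a_n\|\to0$ then
$aP_N\to a$ in norm, and $aP_N\in A_{00}$ by \eqref{block}.
\end{proof}

\begin{lemma}\label{cai}
Suppose, in addition to the hypothesis of Lemma {\rm\ref{spec}}, that
$\re g_n\ge-\delta_nI$ for a null sequence $(\delta_n)$ of strictly positive
numbers. Then $A$ has a cai.
\end{lemma}

\begin{proof}
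The sum $c=\sum_n2\delta_n\Delta_n$ converges in norm, so $c\in\Abar$. Put
$h=g+c\in A$. Then $\re h_n\ge\delta_nI$ for all $n$. Thus $\re h\ge0$, and
each $\chi_j(h)$, being an eigenvalue of some $h_n$, has strictly positive real
part.

Let $t>0$. For small $s>0$ we have
$$\|I-s(h+t)\|^2\le1-2st+s^2\|h+t\|^2<1,$$
so $h+t$ is invertible in $A^1$ by the Neumann series. Hence
$u_t=h(h+t)^{-1}$ lies in $A$. It is a contraction, because
$$\|(h+t)\xi\|^2=\|h\xi\|^2+2t\re\langle h\xi,\xi\rangle+t^2\|\xi\|^2
\ge\|h\xi\|^2,\qquad\xi\in H.$$
As $t\to0$ we have
$$h-u_th=tu_t\to0,\qquad u_te_j=\frac{\chi_j(h)}{\chi_j(h)+t}\,e_j\to e_j .$$
The set of $a\in A$ with $u_ta\to a$ is a closed ideal. It contains $h$ and all
the $e_j$, hence $c$, and hence $g=h-c$. So it is all of $A$, and
$(u_{1/k})_{k\in\bN}$ is a cai.
\end{proof}

\section{Volterra matrices on Hilbert space}\label{volt}

Let $V_n$ be the $n\times n$ matrix whose entries are $\frac1n$ strictly below
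the diagonal and $0$ elsewhere. Let $D_n$ be the diagonal matrix with entries
$\lambda_j$, $j\in J_n$; note that $\|D_n\|\to0$. Our generator is
\begin{equation}\label{defg}
g=D+V,\qquad\text{where}\quad D=\bigoplus_nD_n,\quad V=\bigoplus_nV_n .
\end{equation}
Written out,
$$g=(\lambda_1)\oplus
\begin{pmatrix}\lambda_2&0\\ \frac12&\lambda_3\end{pmatrix}\oplus
\begin{pmatrix}\lambda_4&0&0\\ \frac13&\lambda_5&0\\[2pt]
\frac13&\frac13&\lambda_6\end{pmatrix}\oplus\cdots .$$

\begin{lemma}\label{est}
Let $n,k\in\bN$.
\begin{itemize}
\item[(a)] $\|(EV_n)^k\|\le\|E\|^k/k!$ for every diagonal $n\times n$ matrix $E$.
\item[(b)] $\re V_n\ge-\frac1{2n}I$, and $\|V_n\|\ge\frac12-\frac1{2n}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a)\ The $(p,q)$ entry of $(EV_n)^k$ is a sum over the chains
$p=i_0>i_1>\cdots>i_k=q$ in $\{1,\ldots,n\}$, and each chain contributes a term
of modulus at most $(\|E\|/n)^k$. Once one endpoint is fixed, a chain is
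determined by the set of its other $k$ terms. So at most
$\binom nk\le n^k/k!$ chains contribute to any one row or column. Thus all the
absolute row and column sums are at most $\|E\|^k/k!$, and by the Schur test so
is the norm.

(b)\ Every entry of $V_n+V_n^*+\frac1nI$ equals $\frac1n$. This matrix is
therefore the orthogonal projection onto the constant vectors. It is positive,
which gives the first inequality, and it has norm $1$, which gives the second.
\end{proof}

\begin{theorem}\label{key}
The operator $g$ in \eqref{defg} satisfies the hypotheses of Lemmas
{\rm\ref{spec}} and {\rm\ref{cai}}, and conditions {\rm(1)--(4)} of Section
{\rm\ref{gen}} hold.
\end{theorem}

\begin{proof}
By Lemma \ref{est}(a) we have $\|V\|\le1$, so $g$ is bounded. Each $g_n$ is
triangular, so it has the required eigenvalues. If $z\notin\Sigma$ then
$E=(z-D)^{-1}$ is a bounded diagonal operator, and Lemma \ref{est}(a), applied
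in each block, gives $\|(EV)^k\|\le\|E\|^k/k!$. Hence $\sum_k(EV)^k$ converges,
and
$$z-g=(z-D)(I-EV)$$
is invertible. Lemma \ref{spec} now gives (1) and (2).

Put $\delta_n=\|D_n\|+\frac1{2n}$, so that $\delta_n\to0$. By Lemma
\ref{est}(b),
$$\re g_n\ge-\delta_nI,\qquad\|g_n\|\ge\tfrac12-\delta_n .$$
The first inequality gives (3) by Lemma \ref{cai}, and the second gives (4) by
\eqref{ideal}.
\end{proof}

\begin{remark}
Taking $\lambda_j=2^{-j}$ gives the spectrum in \cite{BR}. If any one example
will do, take $\lambda_j=j^{-1/2}$. Since $j\le n^2$ for $j\in J_n$, we then
have $D_n\ge\frac1nI$. So $\re g\ge0$, the correction $c$ in Lemma \ref{cai} is
unnecessary, and $g(g+\frac1k)^{-1}$ is already a cai.
\end{remark}

\section{Additional properties of the algebras $A$ and $\Abar$}\label{add}

From now on $g$ is the operator in \eqref{defg}.

\begin{lemma}\label{soc}
The sequence $(P_N)$ is a cai for $\Abar$, and the strong operator closure of
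$\Abar$ in $B(H)$ contains $A$.
\end{lemma}

\begin{proof}
The $P_N$ are orthogonal projections lying in $A_{00}$, and they form a cai for
$\Abar$ by \eqref{ideal}. For $a\in A$ we have $aP_N\in A_{00}$ by
\eqref{block}, and $aP_N\to a$ strongly.
\end{proof}

\begin{corollary}\label{wc}
Multiplication by $g$ on $A$ is not weakly compact, and $A$ is not an ideal in
$A^{**}$.
\end{corollary}

\begin{proof}
If this map were weakly compact, the sequence $(gP_N)$ would have a weak
cluster point $a$. Closed subspaces are weakly closed, so $a\in\Abar$. For each
$j$ we have $\chi_j(gP_N)=\chi_j(g)$ for all large $N$, so that
$\chi_j(a)=\chi_j(g)$. As the $\chi_j$ separate points, $g=a\in\Abar$, contrary
to Theorem \ref{key}.

By Gantmacher's theorem, an operator on $A$ is weakly compact if and only if
its second adjoint maps $A^{**}$ into $A$. The second adjoint of multiplication
by $g$ is Arens multiplication by $g$. Hence $gA^{**}\not\subset A$.
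\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Theorem \ref{key}, Lemma \ref{soc} and Corollary \ref{wc} give (a)--(d), with
$A$ inside the strong operator closure of $\Abar$.

For the other alternative, represent the Calkin algebra faithfully. This gives
a unital $*$-homomorphism $\pi:B(H)\to B(K)$ whose kernel is the ideal of
compact operators. The map $\rho(x)=x\oplus\pi(x)$ is an injective unital
$*$-homomorphism. So it is completely isometric and preserves spectra and
spectral idempotents, and $\rho(g)$ again satisfies (a)--(d). Each $e_j$ has
rank one, so $\rho(e_j)$ vanishes on $K$. Hence every operator in the strong
closure of $\rho(\Abar)$ vanishes on $K$. But $g$ is not compact, since
$\|g_n\|\not\to0$, and so $\rho(g)$ does not vanish on $K$.
\end{proof}

The explicit form of $g$ gives some further information. Let $\cV$ be the
Volterra operator on $L^2[0,1]$, that is, $(\cV f)(x)=\int_0^xf(y)\,dy$.

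\begin{theorem}\label{more}
The algebra $A$ has the following further properties.
\begin{itemize}
\item[(a)] Its characters are exactly the $\chi_j$. The Gelfand transform
embeds $A$ in $c_0$ and maps $A_{00}$ onto $c_{00}$.
\item[(b)] $A/\Abar$ is isometrically isomorphic to the operator algebra
generated by $\cV$.
\item[(c)] The assignment $g\mapsto g\oplus\cV$ extends to a completely
isometric representation of $A$ on the separable space $H\oplus L^2[0,1]$, in
which the generator is not in the strong operator closure of $\Abar$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)\ A character is determined by its value at $g$. This value is a nonzero
point of $\Sigma$, so it equals some $\lambda_j=\chi_j(g)$. We have
$\chi_j(a)\to0$ when $a$ is a polynomial in $g$ without constant term, and
hence for all $a\in A$. Finally, $\chi_i(e_j)$ is $1$ if $i=j$ and is $0$
otherwise.

(b)\ Let $W_n:H_n\to L^2[0,1]$ be the isometry taking the $p$th basis vector to
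$\sqrt n$ times the indicator function of $(\frac{p-1}n,\frac pn)$. The integral
kernels of $W_nV_nW_n^*$ and $\cV$ differ by the indicator function of $n$
triangles of total area $\frac1{2n}$. Using the Hilbert--Schmidt norm, we get
$$\|W_ng_nW_n^*-\cV\|\le\|D_n\|+(2n)^{-1/2}\to0 .$$
The maps $a\mapsto W_na_nW_n^*$ are completely contractive homomorphisms. They
converge at $g$, so they converge at every point of $A$. The limit $\theta$ is
a completely contractive homomorphism with $\theta(g)=\cV$, and
$$\|\theta(a)\|=\lim_n\|a_n\|=\lim_N\|a-aP_N\|\ge\operatorname{dist}(a,\Abar).$$
Since $\theta$ is contractive and vanishes on $\Abar$, equality holds. So
$\theta$ induces an isometry on $A/\Abar$, whose range is the closed algebra
generated by $\cV$.

(c)\ Use the representation $a\mapsto a\oplus\theta(a)$. The image of $\Abar$
vanishes on $L^2[0,1]$, and the image of $g$ does not.
\end{proof}

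We close with the application given in \cite[Section 6]{BR}. Feinstein asked
whether a regular unital Banach function algebra must be strongly regular if
each of its maximal ideals has a bounded approximate identity. Here
{\em strongly regular} means that for each point $x$, the functions vanishing
near $x$ are dense in the maximal ideal at $x$. Like the algebra of Blecher and
Read, ours shows that the answer is no. By Theorem \ref{more}(a), $A^1$ is a
Banach function algebra with character space $\Sigma$. It is regular, since it
contains $I$ and all the $e_j$. Its maximal ideals are $A$, which has a cai,
and the ideals $(I-e_j)A^1$, which have identities. But the functions vanishing
near $0$ form $A_{00}$, which is not dense in $A$.

\end{document}
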